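\documentclass[11pt,reqno]{amsart}

\usepackage[text={155mm,225mm},centering]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb F}
\newcommand{\link}[1]{\xrightarrow{\,#1\,}}

\title[The Artin-Schelter conjecture for extensions]{The Artin-Schelter conjecture for
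extensions of twisted Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connected graded twisted Calabi-Yau algebra of polynomial growth is conjectured to be a
noetherian domain whose Gelfand-Kirillov and global dimensions agree.
We prove that this conjecture passes to twisted tensor products, and to more general
extensions, in every dimension, provided that the two factors satisfy it over finite fields and
one of them is finite over its center there.
In particular, it holds for all twisted tensor products of polynomial rings and for
iterated double Ore extensions.
The proof attaches a vertex-transitive graph to the generic representations of one factor
and applies the theorem of Gromov and Trofimov on polynomial growth.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $A$ be an Artin-Schelter regular (AS-regular) algebra of dimension $d$. This means that $A$ is
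connected graded, has global dimension $d$ and polynomial growth, and that $\Ext^i_A(k,A)$ is zero for
$i\ne d$ and one-dimensional for $i=d$.
By Reyes, Rogalski and Zhang \cite{RRZ}, these are the connected graded twisted Calabi-Yau algebras
of polynomial growth. One thinks of them as noncommutative affine spaces.
For Koszul algebras, Chen, Eshmatov, Eshmatov and Liu \cite{CEEL} pursued this picture
by relating the Nakayama automorphism to symplectic geometry on representation schemes.

The most basic part of the picture is still a conjecture. It goes back to Artin and Schelter \cite{AS},
and says that $A$ is a noetherian domain of Gelfand-Kirillov dimension $d$.
One also expects $A$ to be Auslander regular and Cohen-Macaulay in the sense of Levasseur \cite{Le}.
We call a connected graded algebra with all these properties {\it CM-regular}.
For algebras generated in degree one, the conjecture was proved for $d\le 3$ by Artin, Tate and
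Van den Bergh \cite{ATV1,ATV2}. Beyond that it is known for particular families; see
Rogalski's survey \cite{Ro}, and Ingalls \cite{In} for the recent classification work in dimension four,
where the domain property is a hypothesis.
Without the growth condition the conjecture fails \cite{Zh}.
Our aim is to prove it for algebras that are built from two smaller ones.

\subsection{}
A {\it twisted tensor product} of connected graded algebras $B$ and $C$ is a bigraded algebra
$A=B\otimes_\tau C$ with $A_{*,0}=B$ and $A_{0,*}=C$, such that both multiplication maps
\[
B\otimes C\longrightarrow A\longleftarrow C\otimes B
\]
are bijective (cf.\ \cite{CSV}). An {\it extension} of $B$ by $C$ is a filtered deformation of such a
product; see Definition \ref{def:extension}. Graded Ore extensions are the case $C=k[y]$.
The double Ore extensions of Zhang and Zhang \cite{ZZ1} have $C$ of dimension two.

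These constructions preserve AS-regularity, by \cite{ZZ1} and by Shen, Zhou and Lu \cite{SZL}.
The noetherian property is harder. Once $C$ has two generators, the twisting may mix them
irreducibly, and then the leading term argument of the Hilbert basis theorem is not available.
Zhang and Zhang asked whether double extensions preserve the noetherian and domain properties, and
answered this in dimension four through a classification into 26 families \cite{ZZ2}.
Van den Bergh \cite{VdB} proved the noetherian property for noncommutative $\mathbb P^1$-bundles over smooth
commutative schemes. As far as we know, the question has been open even for twisted tensor
products of two polynomial rings in three variables.

We say that an algebra has {\it good reduction} if it can be defined over a finitely generated
subring of $k$ so that all its fibers over finite fields are CM-regular, and stay so under field extension.
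It has {\it PI reduction} if these fibers are also finite modules over their centers
(Definition \ref{def:reduction}).
Skew polynomial rings, enveloping algebras of graded Lie algebras, and all AS-regular algebras of
dimension at most three generated in degree one have PI reduction (Example \ref{ex:PI}).

\begin{theorem}\label{thm:main}
Let $k$ be any field and let $A$ be an extension of $B$ by $C$. Suppose that $B$ and $C$ have good reduction
and that one of them has PI reduction. Then $A$ is a noetherian domain, it is Auslander regular and
Cohen-Macaulay, and
\[
\GK A=\gldim A=\gldim B+\gldim C.
\]
Moreover, $A$ has good reduction. If both factors have PI reduction and $A=B\otimes_\tau C$,
then $A$ has PI reduction.
\end{theorem}

There is no restriction on the dimensions or on the twisting, and the last two assertions allow the theorem to be iterated.

\begin{corollary}\label{cor:main}
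The following algebras are CM-regular, and so satisfy the Artin-Schelter conjecture:
\begin{enumerate}
\item all twisted tensor products of two polynomial rings, or of two AS-regular algebras of dimension
at most three generated in degree one;
\item all algebras obtained from an algebra with good reduction, such as $k$, by finitely many
connected graded Ore extensions and double Ore extensions, where the two generators
adjoined in each double extension have the same degree.
\end{enumerate}
\end{corollary}

The theorem also applies to Koszul algebras whose Nakayama automorphism has two eigenvalues;
see Corollary \ref{cor:Nakayama}.

\subsection{}
Theorem \ref{thm:main} comes from a rigidity statement over finite fields: the twisting is
always trivial on a large part of the center of $B$.

\begin{theorem}\label{thm:finite}
Let $A=B\otimes_\tau C$ be a twisted tensor product over a finite field. Suppose that $B$ and $C$
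are CM-regular over every extension field, and that $B$ is a finite module over its center.
Then $B$ is a finite module over a finitely generated graded subalgebra of $B$ that is central in $A$.
If $C$ is also a finite module over its center, then so is $A$.
\end{theorem}

As in \cite{CEEL}, we study the algebra through representations. The generators of $C$ act on the
generic simple representations of $B$ by correspondences, and these form a vertex-transitive graph.
A priori the graph could be a tree. We use the finite global dimension of $C$ to show that no path in the graph
represents the zero map, and deduce that the graph has polynomial growth.
Trofimov's extension \cite{Tr} of Gromov's theorem \cite{Gr} then bounds the degrees of all the iterated
correspondences. Over a finite field there are only finitely many homogeneous correspondences of bounded
degree, so the components of the graph are finite. Symmetric functions on a component give the central elements.

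The graph is modeled on the generic graph of a correspondence of curves, as used by
Krishnamoorthy \cite{Kr}. Proving that a graded algebra is noetherian by passing to a finite field is an
idea of Artin, Tate and Van den Bergh \cite{ATV1}, developed further in \cite{ASZ}.
We do not prove the conjecture in general; Remark \ref{rem:limits} says what is left open.

In \S\ref{sect:reduction} we set up extensions and their reductions.
In \S\ref{sect:graph} we construct the graph and bound its growth.
Theorem \ref{thm:finite} is proved in \S\ref{sect:finite}, and
Theorem \ref{thm:main} and its corollaries in \S\ref{sect:extensions}.

\begin{convention}
The field $k$ is arbitrary, and $\F$ is a finite field of characteristic $p$.
Algebras are finitely generated and connected graded unless they are localizations.
We write $H_M(t)$ for the Hilbert series of $M$, and $A_\kappa$ for the base change of $A$ to $\kappa$.
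``Noetherian'' means left and right noetherian.
\end{convention}

\section{Regular algebras and their reductions}\label{sect:reduction}

In this section we show that CM-regularity lifts from a special fiber, and that extensions
can be spread out over finitely generated rings.

\subsection{CM-regular algebras}
For a finitely generated module $M\neq0$ over a noetherian algebra $A$, let $j(M)$ be the least $i$ with
$\Ext^i_A(M,A)\ne0$. The {\it Auslander condition} asks that $j(N)\ge i$ for every nonzero submodule $N$ of
every $\Ext^i_A(M,A)$. The {\it Cohen-Macaulay condition} asks that $j(M)+\GK M=\GK A<\infty$.
Both are imposed on left and on right modules.

\begin{definition}
An algebra is {\it CM-regular} if it is noetherian, has finite global dimension, and satisfies the
Auslander and Cohen-Macaulay conditions.
\end{definition}

We use the following known facts.
\begin{enumerate}
\item[(F1)] The two conditions can be tested on graded modules. A CM-regular algebra is an AS-regular domain,
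and so $\GK A=\gldim A$ \cite[3.1, 5.8, 4.8, 6.3]{Le}.
\item[(F2)] Let $z\in A$ be a central homogeneous non-zero-divisor of positive degree. If $A/(z)$ is noetherian, has
finite injective dimension and satisfies the two conditions, then the same holds for $A$
(\cite[Lemma 8.2]{ATV1}, \cite[5.10]{Le}).
\item[(F3)] An algebra of finite global dimension that is a finite module over its center is CM-regular and a
maximal order \cite{SZ}. Its center is then a finitely generated normal domain \cite[5.1.10, 13.9.10]{MR}.
\end{enumerate}

Let $A$ be noetherian, of finite global dimension and polynomial growth. Then $1/H_A$ is an integer polynomial
whose roots are roots of unity. For a finitely generated graded module $M\ne0$ we have
\begin{equation}\label{eq:v}
H_M=v_M\,H_A\quad\mbox{with}\quad v_M\in\mathbb Z[t^{\pm1}],
\end{equation}
and $\GK M$ is the order of the pole of $H_M$ at $t=1$; see \cite[\S2]{ATV2}.

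\begin{lemma}\label{lem:criterion}
Such an algebra $A$, of global dimension $d$, is CM-regular if and only if every finitely generated graded left or
right module $M$ satisfies
\begin{equation}\label{eq:criterion}
\Ext^i_A(M,A)=0\ \mbox{ for }i<d-\GK M,\qquad \GK\Ext^i_A(M,A)\le d-i\ \mbox{ for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Necessity follows from the definitions and (F1). Conversely, assume \eqref{eq:criterion} and let $M\neq0$.
Dualizing a finite free resolution gives
\[
\sum_i(-1)^iH_{\Ext^i(M,A)}(t)=v_M(t^{-1})H_A(t).
\]
The right side has the same order at $t=1$ as $H_M$. Hence some nonzero $\Ext^i(M,A)$ has dimension at least
$\GK M$, and then $i\le d-\GK M$. Thus $j(M)=d-\GK M$, and $M=A$ gives $\GK A=d$.
A nonzero graded submodule $N$ of $\Ext^i(M,A)$ has $j(N)=d-\GK N\ge i$.
\end{proof}

\begin{lemma}\label{lem:valuation}
Let $\mathcal O$ be a valuation ring with fraction field $K$ and residue field $\kappa$. Let $\mathcal A$ be a
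connected graded $\mathcal O$-algebra whose homogeneous components are free of finite rank.
If $\mathcal A_\kappa$ is CM-regular, then so is $\mathcal A_K$.
\end{lemma}

\begin{proof}
Let $d=\gldim\mathcal A_\kappa$. Let $M$ be a finitely generated graded $\mathcal A_K$-module, and let $\mathcal M$ be the
$\mathcal A$-submodule generated by a finite set of homogeneous generators.
The components of $\mathcal M$ are finitely generated and torsion-free over $\mathcal O$, hence free.
So $\mathcal M_\kappa$ and $M$ have the same Hilbert series.

By Nakayama's lemma, a minimal free cover of $\mathcal M_\kappa$ lifts to a surjection onto $\mathcal M$. This surjection splits
over $\mathcal O$ in each degree. Its kernel therefore has free components and reduces to the first syzygy of
$\mathcal M_\kappa$, which is finitely generated. Repeating this, we get a resolution $\mathcal F$ of $\mathcal M$ by finitely generated free
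$\mathcal A$-modules, of length at most $d$, such that $\mathcal F_K$ resolves $M$ and $\mathcal F_\kappa$ resolves $\mathcal M_\kappa$.
In particular every finitely generated graded $\mathcal A_K$-module is finitely presented. So $\mathcal A_K$ is noetherian, of global
dimension at most $d$.

In each degree, $\Hom_{\mathcal A}(\mathcal F,\mathcal A)$ is a complex of free $\mathcal O$-modules of finite rank, and the
ranks of its differentials can only drop over $\kappa$. Thus
\[
\dim_K\Ext^i(M,\mathcal A_K)_n\le\dim_\kappa\Ext^i(\mathcal M_\kappa,\mathcal A_\kappa)_n
\quad\mbox{for all }i,n.
\]
So \eqref{eq:criterion} passes from $\mathcal A_\kappa$ to $\mathcal A_K$. Taking $M=K$ shows that the global
dimension is exactly $d$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Extensions}

\begin{definition}\label{def:extension}
An algebra $A$ is an {\it extension of $B$ by $C$} if it has an exhaustive filtration
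$B=F_0\subset F_1\subset\cdots$ by graded subspaces, with $F_iF_j\subset F_{i+j}$, such that $\gr A$ is a twisted tensor
product $B\otimes_\tau C$ with $F_n/F_{n-1}=BC_n$.
\end{definition}

\begin{example}\label{ex:extensions}
(1) A twisted tensor product is an extension. So is a graded Ore extension $B[y;\sigma,\delta]$ with $\sigma$ an
automorphism.

(2) A connected graded double extension of $B$ in the sense of \cite{ZZ1} is a free left $B$-module on the monomials
$y_1^iy_2^j$. It satisfies $y_1B+y_2B+B=By_1+By_2+B$ and
\[
y_2y_1-p_{12}y_1y_2-p_{11}y_1^2\in By_1+By_2+B,\qquad p_{12}\in k^\times,\ p_{11}\in k.
\]
Suppose $\deg y_1=\deg y_2$, and filter by the degree in the $y_i$. This exhibits an extension of $B$ by
$C=k\langle y_1,y_2\rangle/(y_2y_1-p_{12}y_1y_2-p_{11}y_1^2)$.

(3) Let $B\subset A$ be a graded subalgebra generated in degree one. Suppose that $A$ is free over $B$ on both sides and
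that $B_+A=AB_+$, where $B_+$ is the augmentation ideal. Put $J=B_+A$ and $C=A/J$. Then $J^m/J^{m+1}$ is both $B_m\otimes C$
and $C\otimes B_m$. So $F_n=\bigoplus_j(J^{j-n})_j$, with $J^i=A$ for $i\le0$, makes $A$ an extension of $B$ by $C$.
\end{example}

\begin{lemma}\label{lem:filtered}
Let $A$ be an extension over a field $\kappa$. If $\gr A$ is CM-regular, then so is $A$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:valuation} to the Rees algebra $\bigoplus_nF_n\varepsilon^n$, localized at the ideal
$(\varepsilon)$ of $\kappa[\varepsilon]$. Its special fiber is $\gr A$ and its generic fiber is $A_{\kappa(\varepsilon)}$.
The noetherian property, the global dimension and \eqref{eq:criterion} all descend along field extensions.
\end{proof}

\subsection{Models}
A {\it model} of a $k$-algebra $A$ consists of a finitely generated subring $R\subset k$, a finitely presented
connected graded $R$-algebra $A_R$ whose components are projective $R$-modules, and an isomorphism
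$A_R\otimes_Rk\cong A$. We regard $A_R$ as a subring of $A$. The residue field of $R$ at any maximal ideal is finite.

\begin{definition}\label{def:reduction}
The algebra $A$ has {\it good reduction} if it has a model such that $A_R\otimes_R\kappa$ is CM-regular for every maximal
ideal $\mathfrak m\subset R$ and every field $\kappa\supset R/\mathfrak m$. It has {\it PI reduction} if the model can be
chosen so that, in addition, each $A_R/\mathfrak mA_R$ is a finite module over its center.
\end{definition}

Both properties of a model persist when $R$ is enlarged to another finitely generated subring $R'$, since maximal
ideals of $R'$ contract to maximal ideals of $R$.

\begin{lemma}\label{lem:good}
An algebra with good reduction is CM-regular.
\end{lemma}

\begin{proof}
Choose a maximal ideal $\mathfrak m\subset R$ and a valuation ring $\mathcal O$ of $k$ dominating $R_{\mathfrak m}$.
Apply Lemma \ref{lem:valuation} to $A_R\otimes_R\mathcal O$.
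\end{proof}

\begin{lemma}\label{lem:spread}
Let $A$ be an extension of $B$ by $C$, and let $B_R$, $C_R$ be models. After enlarging $R$, there is a model $A_R$
such that $A_R\otimes_R\kappa$ is an extension of $B_R\otimes_R\kappa$ by $C_R\otimes_R\kappa$ for every homomorphism from $R$ to a
field $\kappa$. If $A$ is a twisted tensor product, these fibers can be taken to be twisted tensor products.
\end{lemma}

\begin{proof}
Put $G=\gr A$, and let $B_R$ and $C_R$ be generated in degrees at most $n_0$. Enlarge $R$ so that
\begin{equation}\label{eq:exchange}
(C_R)_n(B_R)_m=(B_R)_m(C_R)_n
\end{equation}
in $G$ for all $m,n\le n_0$. Induction on $m$, and then on $n$, gives \eqref{eq:exchange} for all $m,n$.
So $G_R=B_RC_R$ is a subalgebra of $G$, and multiplication identifies it with $B_R\otimes_RC_R$ and with $C_R\otimes_RB_R$.
Consider the algebra defined by the presentations of $B_R$ and $C_R$ together with finitely many relations expressing
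\eqref{eq:exchange} for $m,n\le n_0$. By the same induction it is spanned by $B_RC_R$, so it equals $G_R$.
Hence $G_R$ is a model of $G$. This settles the case $A=G$.

In general, fix a finite bihomogeneous presentation of $G_R$, and call the $C$-degree the weight.
Lift each generator of weight $w$ to a homogeneous element of $F_w$. The words of weight at most $w$ in these lifts span $F_w$.
So each defining relation of $G_R$, evaluated on the lifts, equals a linear combination of words of the same degree and smaller weight.
Enlarge $R$ to contain the coefficients, and let $A_R$ be the $R$-algebra defined by the corrected relations,
filtered by weight. The natural map $G_R\to\gr A_R$ is surjective. It is also injective, because its composite with
$\gr A_R\to G$ is. So the filtration of $A_R$ has projective quotients, and $\gr$ commutes with base change.
The lemma follows.
\end{proof}

\section{The graph of generic representations}\label{sect:graph}

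Throughout this section and the next, $A=B\otimes_\tau C$ is an algebra over $\F$ as in Theorem \ref{thm:finite}.
We first describe how $C$ acts on the generic representations of $B$, and then prove that the resulting graph has
polynomial growth.

\subsection{Generic representations}
Let $Z$ be the center of $B$ and $L$ its fraction field. Then $D=B\otimes_ZL$ is a central division algebra over $L$,
say of dimension $r^2$. Fix an algebraic closure $\Omega$ of $L$, and put
\[
X=\{\F\mbox{-embeddings }x:L\to\Omega\},\qquad K_x=x(L),\qquad \mathcal G=\Aut(\Omega/\F).
\]
Since $L$ has finite transcendence degree, $\Omega$ is an algebraic closure of every $K_x$.
Hence $\mathcal G$ acts transitively on $X$.

Let $\mathcal M$ be the category of right $\Omega\otimes_\F D$-modules of finite dimension over $\Omega$.
Each object is the direct sum of its generalized eigenspaces for $L$, which are indexed by $X$.
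Since $\Omega\otimes_{x,L}D\cong M_r(\Omega)$, there is exactly one simple object $S_x$ for each $x\in X$, and $\dim_\Omega S_x=r$.
Two consequences will be used. Every object of $\mathcal M$ has dimension divisible by $r$, and every composition factor of an
object also occurs as a submodule.

Put $c_n=\dim C_n$ and $P_n=A_{*,n}=BC_n=C_nB$. This is a $B$-bimodule, free of rank $c_n$ on each side.
Right multiplication by a nonzero element of $B$ is injective on $P_n$. It is therefore bijective on the
finite-dimensional left $D$-space $D\otimes_BP_n$. The same holds with the sides exchanged, so
\[
Q_n:=D\otimes_BP_n=D\otimes_BP_n\otimes_BD=P_n\otimes_BD
\]
is a $D$-bimodule containing $P_n$. Its dimension over $L$ is $r^2c_n$ on each side.

\begin{definition}
For $x,y\in X$, write $x\link{n}y$ if the homomorphism $x\otimes y:L\otimes_\F L\to\Omega$ kills the annihilator of the
$L\otimes_\F L$-module $Q_n$.
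\end{definition}

This relation is invariant under $\mathcal G$.

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item We have $x\link ny$ if and only if $S_y$ is a composition factor of $S_x\otimes_DQ_n$.
\item For fixed $x$ there are at most $r^2c_n$ points $y$ with $x\link ny$, and for fixed $y$ there are at most $r^2c_n$ such $x$.
For each such pair, $K_xK_y$ has degree at most $r^2c_n$ over $K_x$ and over $K_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\Omega\otimes_{x,L}Q_n$ is a direct sum of $r$ copies of $S_x\otimes_DQ_n$. Its generalized eigenspace at $y$ is
nonzero if and only if $Q_n\otimes_{L\otimes L}\Omega\ne0$, where the tensor product is taken along $x\otimes y$.
Since $Q_n$ is finitely generated over $L\otimes L$, this means that $x\link ny$.

(2) The image $\Lambda$ of $L\otimes L$ in the endomorphism ring of $Q_n$ is finite-dimensional over each copy of $L$, and acts
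faithfully on $Q_n$. So the product of the residue fields of $\Lambda$ is a quotient of the module $Q_n$. The sum of their degrees over either copy of
$L$ is therefore at most $r^2c_n$. The pairs $x\link ny$ are the homomorphisms $\Lambda\to\Omega$, and $K_xK_y$ is the image
of the corresponding homomorphism.
\end{proof}

\subsection{Induced modules}
For $x\in X$, consider the right $A_\Omega$-module
\[
I_x=S_x\otimes_BA=\bigoplus_{n\ge0}S_x\otimes_DQ_n,
\]
graded by the $C$-degree $n$. It is a free $C_\Omega$-module of rank $r$, and each of its components lies in $\mathcal M$.
The next lemma is the point where the finite global dimension of $C$ enters.

\begin{lemma}\label{lem:injective}
Every nonzero homogeneous $A_\Omega$-linear map $I_y\to I_x$ is injective.
In particular, if $x\link ey$, there is an injection $I_y\to I_x$ of degree $e$.
\end{lemma}

\begin{proof}
For a finitely generated graded $C_\Omega$-module $N$, put $\rk N=v_N(1)$, with $v_N$ as in \eqref{eq:v}. This rank is additive.
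Let $N$ be a nonzero graded $A_\Omega$-submodule of some $I_w$. We claim that $\rk N\ge r$.

Since $C_\Omega$ is a domain, $N$ contains a shifted copy of $C_\Omega$. So $v_N(t)\ge t^j$ on $(0,1)$ for some $j$, and
$\rk N>0$. Each component $N_n$ is a finite-dimensional $B_\Omega$-module on which the nonzero elements of $B$ act injectively,
hence bijectively. Thus $N_n\in\mathcal M$, and $r$ divides $\dim N_n$. As $1/H_C$ has integer coefficients, $r$ divides all
coefficients of $v_N=H_N/H_C$. This proves the claim.

The ranks of the kernel and the image of a map $I_y\to I_x$ add up to $r$, so one of the two modules is zero.
Finally, if $x\link ey$, then $S_y$ embeds in $S_x\otimes_DQ_e$ by Lemma \ref{lem:links}. This embedding extends to a nonzero
map $I_y\to I_x$ of degree $e$.
\end{proof}

\subsection{Polynomial growth}
Let $C$ be generated in degrees at most $n_0$. Make $X$ into an undirected graph by joining $x\ne y$ whenever $x\link ey$ or
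$y\link ex$ for some $1\le e\le n_0$. This graph is locally finite, and $\mathcal G$ acts on it by automorphisms, transitively on
the vertices. Fix a vertex $x_0$. Let $X_0$ be its connected component, and put $K_0=K_{x_0}$.

\begin{proposition}\label{prop:growth}
There is a polynomial $\rho$ such that, for every $n$, at most $\rho(n)$ vertices lie within distance $n$ of $x_0$,
and each such vertex $x$ satisfies $[K_0K_x:K_0]\le\rho(n)$.
\end{proposition}

\begin{proof}
Put $f(j)=\sum_{i\le j}c_i$. This function is nondecreasing and is a quasi-polynomial for large $j$. So its constituent
polynomials all have the same leading term, and there is an integer $a\geq1$ with
\begin{equation}\label{eq:folner}
f(j)-f(j-n_0)\le a\,f(j)/j\quad\mbox{for all }j\ge1.
\end{equation}

Let $m_x^j:X\to\mathbb N$ record the multiplicities of the simple objects in $\bigoplus_{i\le j}(I_x)_i$. Its total mass is $f(j)$.
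Suppose $x\link ey$ with $e\le n_0$. Then $m_y^{j-e}\le m_x^j$ by Lemma \ref{lem:injective}, and clearly $m_y^{j-e}\le m_y^j$.
So in the $\ell^1$-norm,
\[
\|m_x^j-m_y^j\|\le2\bigl(f(j)-f(j-e)\bigr)\le2a\,f(j)/j.
\]
This estimate is symmetric in $x$ and $y$, so it holds along every edge.

Now let $x$ be within distance $n$ of $x_0$, and take $j=an+1$. Then $\|m_x^j-m_{x_0}^j\|<2f(j)$, so the two supports meet.
Hence there is a vertex $w$ with
\[
x_0\link iw\quad\mbox{and}\quad x\link{i'}w\qquad\mbox{for some }i,i'\le j.
\]
By Lemma \ref{lem:links}(2), there are at most $r^2f(j)$ choices for $w$, and at most $r^2f(j)$ choices of $x$ for each $w$.
The same lemma gives
\[
[K_0K_x:K_0]\le[K_0K_w:K_0]\,[K_wK_x:K_w]\le r^4f(j)^2.
\]
Since $f$ has polynomial growth, the proposition follows.
\end{proof}

\section{Twisted tensor products over finite fields}\label{sect:finite}

In this section we show that $X_0$ is finite and deduce Theorem \ref{thm:finite}.

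\subsection{Bounded degrees}
We use the following theorem, whose proof rests on Gromov's theorem on groups of polynomial growth; see also the survey \cite{IS}.

\begin{theorem}[Trofimov \cite{Tr}]\label{thm:Trofimov}
Let $Y$ be a connected, locally finite, vertex-transitive graph of polynomial growth. Then the vertices of $Y$ have an
$\Aut(Y)$-invariant partition into finite blocks such that the group induced on the set of blocks is finitely generated and
virtually nilpotent, and has finite point stabilizers.
\end{theorem}

The blocks all have the same size, and the stabilizer of a vertex permutes them through a finite group.
So the orbits of the stabilizer of a vertex have bounded size. This is the only consequence that we need.

\begin{proposition}\label{prop:bounded}
The degrees $[K_0K_x:K_0]$ for $x\in X_0$ are bounded.
\end{proposition}

\begin{proof}
The stabilizer of $X_0$ in $\mathcal G$ acts transitively on $X_0$. By Proposition \ref{prop:growth}, Theorem \ref{thm:Trofimov}
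applies to $X_0$. The stabilizer of $x_0$ in $\mathcal G$ is $\Aut(\Omega/K_0)$, and the size of its orbit through $x$ is the separable degree
of $K_0K_x$ over $K_0$. So the separable degrees are bounded.

For the inseparable degrees, let $\Sigma_x$ be the separable closure of $K_x$ in $\Omega$, and put $\Sigma_0=\Sigma_{x_0}$.
Let $E_n(x)$ be the compositum of the fields $\Sigma_y$ with $y$ within distance $n$ of $x$.
Let $q_n$ be the largest power of $p$ not exceeding $\rho(n)$. If $y$ is within distance $n$ of $x_0$, then
Proposition \ref{prop:growth} gives $K_y\subset\Sigma_0^{1/q_n}$. The latter field is separably closed, so it contains
$\Sigma_y$. If $\delta$ is the transcendence degree of $L$ over $\F$, we obtain
\[
[E_n(x_0):\Sigma_0]\le[\Sigma_0^{1/q_n}:\Sigma_0]=q_n^{\delta}\le\rho(n)^{\delta}.
\]
A strictly increasing tower would have degree at least $2^n$ at step $n$. Hence $E_{n+1}(x_0)=E_n(x_0)$ for some $n$.
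By transitivity, $E_{n+1}(x)=E_n(x)$ for every $x$. For adjacent vertices $x$ and $y$ this gives
\[
E_n(y)\subset E_{n+1}(x)=E_n(x),
\]
and the reverse inclusion holds by symmetry. So $E_n(x)$ is the same field for all $x\in X_0$, and every $K_x$ lies in $\Sigma_0^{1/q_n}$.
Thus $[K_0K_x:K_0]$ is at most $q_n^\delta$ times the separable degree.
\end{proof}

\subsection{Finiteness of the components}
So far we have not used the grading of $B$ or the finiteness of $\F$. Let $s$ be an indeterminate. For $x\in X$, define a
homomorphism $\hat x:Z\to\Omega[s]$ by $\hat x(z)=x(z)s^a$ for $z\in Z_a$. Let $\mathcal I$ be the integral closure of $\hat x_0(Z)$ in $\Omega[s]$.

\begin{lemma}\label{lem:integral}
\begin{enumerate}
\item We have $\hat x(Z)\subset\mathcal I$ for all $x\in X_0$.
\item If $w\in K_0$ and $ws^a\in\mathcal I$, then $w\in x_0(Z_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $x\link ey$, and let $z\in Z_a$. Right multiplication by $z$ is an endomorphism of degree $a$ of the finitely generated
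graded left $Z$-module $P_e$. By the Cayley-Hamilton theorem, there are $z_i\in Z_{ia}$ such that
\[
1\otimes z^l+\sum_{i=1}^lz_i\otimes z^{l-i}
\]
kills $P_e$, and hence $Q_e$. Applying $x\otimes y$ and multiplying by $s^{la}$ shows that $\hat y(z)$ is integral over $\hat x(Z)$.
Since $P_e$ is also finitely generated on the right, $\hat x(Z)$ is integral over $\hat y(Z)$ as well.
So the integral closure of $\hat x(Z)$ is constant along edges.

(2) Write $w=x_0(b)$ with $b\in L$, and take an integral equation of degree $l$ for $ws^a$ over $\hat x_0(Z)$. Its coefficient of $s^{la}$ gives
\[
b^l+u_1b^{l-1}+\cdots+u_l=0\quad\mbox{with}\quad u_i\in Z_{ia}.
\]
By (F3), $Z$ is normal, so $b\in Z$. Since $Z$ is a graded domain, the equation shows that $b$ has no component of degree
greater than $a$, and none of degree less than $a$.
\end{proof}

\begin{proposition}\label{prop:finitecomponent}
The component $X_0$ is finite.
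\end{proposition}

\begin{proof}
Let $z\in Z_a$ and $x\in X_0$. The conjugates of $x(z)$ over $K_0$ have the form $y(z)$ with $y\in X_0$.
Let $T^l+w_1T^{l-1}+\cdots+w_l$ be the minimal polynomial of $x(z)$ over $K_0$. By Lemma \ref{lem:integral}(1), $w_is^{ia}\in\mathcal I$.
By Lemma \ref{lem:integral}(2), $w_i\in x_0(Z_{ia})$, which is a finite set because $\F$ is finite.
The degree $l$ is bounded by Proposition \ref{prop:bounded}.
So $x(z)$ takes finitely many values as $x$ runs over $X_0$.
Finally, $x$ is determined by its values on finitely many homogeneous generators of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $z\in Z_a$ be one of finitely many homogeneous generators of $Z$. The coefficients of
\[
\Phi(T)=\prod_{x\in X_0}\bigl(T-x(z)\bigr)
\]
are fixed by the stabilizer $\mathcal G_0$ of $X_0$ in $\mathcal G$. In particular they are fixed by $\Aut(\Omega/K_0)$, so they are purely
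inseparable over $K_0$. Choose a power $q$ of $p$ with $\Phi^q\in K_0[T]$. By Lemma \ref{lem:integral},
\[
\Phi^q=T^l+x_0(b_1)T^{l-1}+\cdots+x_0(b_l)\quad\mbox{with}\quad b_i\in Z_{ia}.
\]
As $x_0(z)$ is a root of $\Phi$, the element $z$ is integral over $\F[b_1,\dots,b_l]$.

Let $b$ be one of the $b_i$. The group $\mathcal G_0$ fixes $x_0(b)$ and is transitive on $X_0$, so $x(b)=x_0(b)$ for all $x\in X_0$.
Every component of $X$ is a $\mathcal G$-translate of $X_0$. Hence $x(b)=y(b)$ whenever $x\link ey$ with $1\le e\le n_0$.
This says that $b\otimes1-1\otimes b$ lies in every maximal ideal of the artinian ring $\Lambda$ through which $L\otimes L$ acts on $Q_e$.
So it acts nilpotently on $Q_e$. For a large power $q'$ of $p$, the element
\[
(b\otimes1-1\otimes b)^{q'}=b^{q'}\otimes1-1\otimes b^{q'}
\]
therefore kills $P_e$ for all $1\le e\le n_0$. Thus $b^{q'}$ commutes with the generators of $C$. It also commutes with $B$, so it is central in $A$.

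Let $Z'$ be generated by the elements $b_i^{q'}$ obtained from all the generators $z$. Then $Z$ is integral over $Z'$, so $B$ is a
finite $Z'$-module. This proves the first assertion.

If $C$ is finite over its center, we may exchange the two factors. Then $C$ is finite over a subalgebra $Z''\subset C$ that is central in $A$,
and $A=BC$ is finite over $Z'Z''$.
\end{proof}

\section{Extensions of regular algebras}\label{sect:extensions}

In this last section we use the central elements to prove Theorem \ref{thm:main}, and then give examples.

\subsection{From central elements to regularity}

\begin{proposition}\label{prop:central}
Let $G=B\otimes_\tau C$ be a twisted tensor product of CM-regular algebras over a field $\kappa$. Suppose that $B$ is a finite module over a
finitely generated graded subalgebra $Z'\subset B$ that is central in $G$. Then $G$ is CM-regular.
\end{proposition}

\begin{proof}
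The ideal $B_+G=GB_+$ has quotient $C=\kappa\otimes_BG$. Since $G$ is free over $B$, this quotient has finite projective dimension over $G$.
As $\kappa$ has a finite free resolution over $C$, the algebra $G$ has finite global dimension.

Choose homogeneous, algebraically independent $z_1,\dots,z_g\in Z'$ such that $Z'$ is finite over $\kappa[z_1,\dots,z_g]$.
Then $g=\GK B=\gldim B$. The Koszul complex $K$ of the $z_i$ on $B$ is a complex of free $B$-modules of length $g$ with finite-dimensional homology.
By the Gorenstein property of $B$, the cohomology of $\RHom_B(\kappa,K)$ vanishes in negative degrees and is one-dimensional in degree zero.
If $l$ is maximal with $\mathrm H_l(K)\ne0$, this cohomology is $\Hom_B(\kappa,\mathrm H_l(K))\ne0$ in degree $-l$. So $l=0$.
Thus the $z_i$ form a regular sequence in $B$, and $\bar B=B/(z_1,\dots,z_g)$ has a one-dimensional socle on each side.
This socle is the top component $\bar B_h=\kappa\omega$, and the pairings $\bar B_i\times\bar B_{h-i}\to\bar B_h$ are perfect.

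Since $G$ is free over $B$, the $z_i$ form a central regular sequence in $G$. The quotient is $\bar G=\bar B\otimes C=C\otimes\bar B$.
It is finite and free over $C$ on both sides, hence noetherian. Its component of $B$-degree $h$ is $\omega C=C\omega$.
Define a linear bijection $\varphi$ of $C$ by $c\,\omega=\omega\varphi(c)$, and define $\pi:\bar G\to C$ by letting $\omega\pi(u)$ be the
component of $u$ of $B$-degree $h$. The map $\pi$ is right $C$-linear, so we have a map of right $\bar G$-modules
\[
\Theta:\bar G\to\Hom_C(\bar G,C),\qquad\Theta(u)(u')=\pi(uu').
\]
Choose homogeneous bases $\{b'_i\}$ and $\{b_j\}$ of $\bar B$ with $\pi(b'_ib_j)=\delta_{ij}$. Then
$\bar G=\bigoplus_iCb'_i=\bigoplus_jb_jC$ and $\Theta(cb'_i)(b_j)=\delta_{ij}\varphi(c)$. So $\Theta$ is bijective.

By adjunction, every finitely generated graded right $\bar G$-module $M$ satisfies
\[
\Ext^i_{\bar G}(M,\bar G)\cong\Ext^i_C(M,C)
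\]
as graded vector spaces, up to a shift. The same holds for left modules. Gelfand-Kirillov dimensions of these modules are determined by Hilbert series.
So $\bar G$ has finite injective dimension, and it satisfies \eqref{eq:criterion} and $j(M)=d-\GK M$ with $d=\gldim C$.
Hence $\bar G$ satisfies the Cohen-Macaulay and Auslander conditions. Applying (F2) to $z_g,\dots,z_1$ in turn completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose models of $B$ and $C$ as in Definition \ref{def:reduction} over a common ring $R$, and a model $A_R$ as in Lemma \ref{lem:spread}.
Let $\F$ be the residue field of $R$ at a maximal ideal, and let $\kappa$ be an extension of $\F$.

The algebra $G=\gr A_\F$ is a twisted tensor product of $B_\F$ and $C_\F$. This notion is symmetric in the two factors, so we may
assume that $B_\F$ is finite over its center. By Theorem \ref{thm:finite}, $B_\F$ is finite over a finitely generated graded subalgebra that is central in $G$.
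The same then holds over $\kappa$. So $G_\kappa$ is CM-regular by Proposition \ref{prop:central}, and $A_\kappa$ is CM-regular by
Lemma \ref{lem:filtered}. Thus $A$ has good reduction.

By Lemma \ref{lem:good} and (F1), $A$ is a CM-regular domain with $\GK A=\gldim A$. The dimension formula follows from $H_A=H_BH_C$.
The last assertion of the theorem follows from the last assertion of Theorem \ref{thm:finite}.
\end{proof}

\subsection{Examples}
By (F3), an algebra has PI reduction as soon as it has a model whose fibers at the maximal ideals of $R$ have finite global dimension and are
finite over their centers. Indeed, both properties survive field extension.

\begin{example}\label{ex:PI}
The following algebras have PI reduction.

(1) Skew polynomial rings, with relations $x_jx_i=q_{ij}x_ix_j$ for $q_{ij}\in k^\times$ and generators of any positive degrees.
Over a finite field the $q_{ij}$ are roots of unity.

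(2) Enveloping algebras of finite-dimensional positively graded Lie algebras. In characteristic $p$ they are finite over their $p$-centers.

(3) AS-regular algebras of dimension at most two whose generators have a common degree.
Over a finite field they are twists of polynomial rings by automorphisms of finite order.

(4) AS-regular algebras of dimension three generated in degree one. By \cite[Theorem 1]{ATV1} these are the nondegenerate standard algebras,
and this condition spreads out over a finitely generated subring $R$. The closed fibers are then AS-regular with a common Hilbert series, so the components of
$A_R$ are projective. A fiber is finite over its center when the automorphism of its point scheme has finite order \cite[Theorem 7.1]{ATV2}.
The point scheme is $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ or a projective curve. Over a finite field, every automorphism of such a scheme has finite order,
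since some power of it fixes a very ample line bundle.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Combine Theorem \ref{thm:main} with Examples \ref{ex:extensions} and \ref{ex:PI}. For (2), use induction on the number of steps.
\end{proof}

\begin{example}
Let $B=k[u]$ and $C=k[y_1,\dots,y_n]$, with $uy_i=q_iy_iu$. The graph of \S\ref{sect:graph} makes sense over any field $k$.
Its components are Cayley graphs of the subgroup of $k^\times$ generated by the $q_i$.
They have polynomial growth, as Proposition \ref{prop:growth} predicts, but they are usually infinite.
So the finiteness of $\F$ is needed in Theorem \ref{thm:finite}.
\end{example}

Twisted tensor product decompositions can also be detected by the Nakayama automorphism.

\begin{corollary}\label{cor:Nakayama}
Let $A$ be a Koszul AS-regular algebra with $H_A=(1-t)^{-d}$. Suppose that its Nakayama automorphism, or any other graded automorphism,
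has exactly two eigenvalues $\alpha,\beta\in k$ on $A_1$, and that $\alpha\ne\pm\beta$. Let $B$ and $C$ be the subalgebras generated by the
two generalized eigenspaces. If $B$ and $C$ have good reduction and one of them has PI reduction, then $A$ is CM-regular.
\end{corollary}

\begin{proof}
Write $A_1=V\oplus W$ for the decomposition, with $\dim V=m$ and $\dim W=n$. Since $\alpha^2$, $\alpha\beta$ and $\beta^2$ are distinct, the quadratic relations are
bihomogeneous. So $A$ is bigraded, with $B=A_{*,0}$ and $C=A_{0,*}$. The Yoneda algebra $E=A^!$ is bigraded too, and its parts $E_{*,0}$ and $E_{0,*}$ are
the Yoneda algebras of $B$ and $C$. Hence $B$ and $C$ are Koszul. The polynomial $1/H_B$ has degree $\gldim B=\GK B$ and vanishes to that
order at $t=1$. So $H_B=(1-t)^{-m}$, and likewise $H_C=(1-t)^{-n}$.

The algebras $E$, $B^!$ and $C^!$ are Frobenius \cite{Sm}, with socles in degrees $d=m+n$, $m$ and $n$.
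Since $E_{m,0}$ and $E_{0,n}$ are nonzero, the socle of $E$ has bidegree $(m,n)$, and it equals $E_{m,0}E_{0,n}=E_{0,n}E_{m,0}$.
Multiplying by $B^!_{m-1}$ on the left and by $C^!_{n-1}$ on the right shows that $V^*\otimes W^*\to E_{1,1}$ is injective.
In the same way, $W^*\otimes V^*\to E_{1,1}$ is injective. Both maps are bijective, because
\[
\dim E_{1,1}=\binom d2-\binom m2-\binom n2=mn.
\]
Dually, the relations of bidegree $(1,1)$ project bijectively onto $V\otimes W$ and onto $W\otimes V$. So $VW=WV$ in $A$, and $A=BC=CB$.
As $H_A=H_BH_C$, the algebra $A$ is a twisted tensor product of $B$ and $C$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:limits}
Our method says nothing about an AS-regular algebra that is not an extension of smaller ones.
We also do not know whether every CM-regular algebra has good reduction, or PI reduction, although we know no counterexample.
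A positive answer for PI reduction would remove the hypotheses on finite fields from Theorem \ref{thm:main}.
For noetherian base algebras without good reduction, the question of Zhang and Zhang is not settled here.
Finally, both multiplication maps in the definition of a twisted tensor product must be bijective. The algebra
$k\langle u,y\rangle/(yu)$ equals $k[u]\otimes k[y]$ as a vector space, but it is neither noetherian nor a domain.
\end{remark}

\end{document}
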